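# Stabilization of traveling lattice solitons in every Bloch band by a weak local dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose–Einstein condensate in a ring lattice of $M$ wells is studied with an atomic loss that acts on a few wells and moves with a soliton. We prove that this loss stabilizes traveling lattice solitons of small amplitude $\varepsilon$ for times longer than any power of $1/\varepsilon$. The result holds in every Bloch band, at every lattice depth, and for all but finitely many of the momenta that carry a bright soliton. A loss rate of order $\varepsilon$ suffices, however long the ring is. Without loss, the emission of phase-matched atom pairs can make the same solitons unstable, at an explicit rate of order $\varepsilon/M$. Both results apply to solitons with two peaks per well.

## I. Introduction

An optical lattice can give a Bose–Einstein condensate a negative effective mass, so that repulsive atoms form moving bright solitons [1]. Removing atoms far from a soliton can help it survive. This was found numerically for the discrete nonlinear Schrödinger (NLS) equation [2], where Eckmann and Wayne proved that stationary breathers are metastable under a distant loss [3].

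Campbell and Oppo [4] carried the idea over to the Gross–Pitaevskii equation on a ring. Their simulations show a traveling lattice soliton (TLS) with two peaks per well and no counterpart in the discrete NLS equation. It persists when a loss moves along the opposite side of the ring, and is otherwise absorbed by a growing background. They give no proof and identify no instability mechanism.

The rigorous results on moving solitons in periodic media that we know of concern conservative equations. The envelope approximation holds for times of order $\varepsilon^{-2}$ [5,6]. Particular pulses with small tails exist on long domains, both for the Gross–Pitaevskii equation [6,7] and for a periodic wave equation [8], but these constructions do not give stability. Long-time stability is known for the discrete NLS equation [9], which has only one band. With several bands, two atoms can leave the soliton as a phase-matched pair. This process is known for extended condensates [10,11], and related resonances destabilize stationary gap solitons [12] and breathers on finite chains [13].

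Here we prove that a local loss controls all such pairs. It gives stability, beyond all orders in $\varepsilon$, for an open set of initial data around a TLS with any number of peaks per well. We also prove that this stability can fail when the loss is switched off. The picture is that of a convective instability fed back by periodic boundaries [14]. Emitted atoms circle the ring and stimulate further emission, unless they are absorbed on the way.

Section II introduces the model and Section III constructs the solitons. Stabilization is proved in Section IV and the lossless instability in Section V. Section VI treats the soliton with two peaks per well.

## II. The model equations

With $x=M\theta/2\pi$ and rescaled $t$, $u$ and $\rho$, Eq. (2) of [4] becomes

$$
iu_t=Hu+\beta|u|^2u-i\rho u,\qquad H=-\partial_x^2+8V_0\sin^2\pi x,\qquad x\in\mathbb R/M\mathbb Z. \tag{1}
$$

Here $V_0>0$, with $\beta=1$ for repulsive atoms and $\beta=-1$ for attractive ones. The loss stays opposite a soliton of velocity $c$:

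$$
\rho=\rho_0\,r(x-ct-M/2),\qquad 0\le\rho_0\le1. \tag{2}
$$

The profile $r\ge0$ is fixed, smooth and compactly supported, with $r(0)>0$, and is repeated with period $M$.

Norms without a subscript are $L^2$ norms. The norm $\|u\|$ does not increase. Writing $V$ for the potential, the energy changes at the rate

$$
\int\rho_{xx}|u|^2-2\int\rho\,(|u_x|^2+V|u|^2+\beta|u|^4)\le C(1+\|u_x\|)
$$

when $\|u\|\le1$. Data with $\|u(0)\|_{H^1}\le1$ therefore give global solutions with

$$
\|u_x(t)\|\le C(1+t), \tag{3}
$$

and with $\|u_x(t)\|\le C$ if $\rho=0$.

Let $E_m(k)$ and $p_m(k,y)$ be the eigenvalues and normalized eigenfunctions of $H(k)=-(\partial_y+ik)^2+V(y)$ on $\mathbb R/\mathbb Z$. All gaps of the Mathieu potential are open [15]. Hence each $E_m$ is simple, analytic, even and $2\pi$-periodic, and $E_m'\ne0$ outside $\pi\mathbb Z$. We choose phases so that $p_m(k,-y)=\overline{p_m(k,y)}$.

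Fix a band $n$ and a carrier momentum $k_0$, and set

$$
E_0=E_n(k_0),\quad c=E_n'(k_0),\quad \alpha=\tfrac12E_n''(k_0),\quad p=p_n(k_0,\cdot),\quad \gamma=\int_0^1|p|^4 .
$$

We assume $c\neq0$ and the bright-soliton condition $\alpha\beta<0$. For repulsive atoms this covers a punctured neighborhood of the top of each band.

A **resonant pair** consists of Bloch waves $(a,k)$ and $(b,k')$ with

$$
k+k'=2k_0,\qquad E_a(k)+E_b(k')=2E_0, \tag{4}
$$

other than the trivial pair $a=b=n$, $k\equiv k_0 \pmod{2\pi}$. The carrier is **regular** if no member of a resonant pair has group velocity $c$. A regular carrier may have resonant pairs.

Constants never depend on $\varepsilon$, $M$ or $\rho_0$. The symbol $O(\varepsilon^\infty)$ means $O(\varepsilon^j)$ for every $j$.

## III. Traveling lattice solitons in every band

**Lemma 1.** *For each $V_0>0$ and each $n$, all but finitely many $k_0$ modulo $2\pi$ are regular.*

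*Proof.* Only finitely many $(a,b)$ can satisfy (4). For each of them, (4) and $E_a'(k)=E_n'(k_0)$ define a compact analytic set of dimension at most one in the $(k,k_0)$ torus. If the lemma fails, this set contains a nontrivial analytic arc $k=k(k_0)$. Differentiating (4) along the arc gives

$$
\bigl(E_b'(2k_0-k)-E_n'(k_0)\bigr)\,(2-dk/dk_0)=0 .
$$

Suppose the second factor vanishes identically. Then $E_a(2k_0-k_1)+E_b(k_1)=2E_n(k_0)$ for a constant $k_1$ and, by analyticity, for all $k_0$. This forces $E_n(0)=E_n(\pi)$, which is false.

So all three waves have the same velocity. Let $\Delta(E)=2\cos k$ be the Hill discriminant. The squared group velocity is the meromorphic function $F=(4-\Delta^2)/\Delta'^2$. Using $E=E_n(k_0)$ as parameter, we obtain an analytic function $h(E)=E_a(k)-E$ with

$$
F(E+h)=F(E-h)=F(E). \tag{5}
$$

If $h\equiv0$, then $a=n$ and $k\equiv\pm k_0$, and equality of the velocities makes the pair trivial. Thus $h\not\equiv0$.

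In a sector containing the left half-plane, $\Delta=2\cosh\kappa$ with $\kappa=\sqrt{-E}+O(|E|^{-1/2})$. Hence $F=-1/\kappa'^2=4E+O(1)$ and $F'\to4$. So $F$ is injective on some half-plane $\operatorname{Re}E<-E_*$.

Iversen's theorem [16] says that a local inverse of a nonconstant meromorphic function on $\mathbb C$ can be continued along some path arbitrarily close to any prescribed one. Join a generic point of the arc to that half-plane by a path that avoids the poles and critical points of $F$. Apply the theorem to its image under $F$ and to the local inverse with value $E+h$. This continues $h$, together with (5), into the half-plane. There, one of $E\pm h$ has real part at most $\operatorname{Re}E$. Injectivity gives $h\equiv0$, a contradiction. ∎

We now use functions of $\xi=x-ct$ and of a 1-periodic variable $y$, evaluated at $y=x$. On such functions $\partial_x=\partial_\xi+\partial_y$. Put $q=-i\partial_\xi$ and

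$$
\mu=E_0-\alpha\varepsilon^2,\qquad D_\pm=H(q\pm k_0)\mp cq-\mu .
$$

The function $e^{i(k_0x-\mu t)}U(x-ct,x)$ solves the lossless equation on the line if $D_+U+\beta|U|^2U=0$. The following is the usual envelope expansion [5,6], carried to all orders.

**Lemma 2.** *There is a profile $U=\varepsilon\,\mathcal U(\varepsilon\xi,y)$, with $\mathcal U(X,y)$ Schwartz in $X$ and smooth in $y$, $k_0$ and $\varepsilon\ge0$, such that*

$$
\mathcal U|_{\varepsilon=0}=A(X)p(y),\qquad A=\sqrt{2|\alpha|/\gamma}\,\operatorname{sech}X,
$$

$$
D_+U+\beta|U|^2U=O(\varepsilon^\infty). \tag{6}
$$

*The error estimate holds in all Schwartz seminorms and may be differentiated in $k_0$ and $\varepsilon$.*

*Proof.* Insert $U=\sum_{j\ge1}\varepsilon^j(A_j(X)p+U_j^\perp)$ with $U_j^\perp\perp p$. At each order, $U_j^\perp$ is found by inverting $H(k_0)-E_0$ on $p^\perp$. Solvability at order $\varepsilon^2$ is the identity $c=E_n'(k_0)$. At order $\varepsilon^3$ it is

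$$
\alpha(A_1-A_1'')+\beta\gamma|A_1|^2A_1=0,
$$

which is solved by $A_1=A$. At order $\varepsilon^{j+2}$, $j\ge2$, it is

$$
L_+\operatorname{Re}A_j+iL_-\operatorname{Im}A_j=F_j,\qquad L_\pm=1-\partial_X^2-(4\pm2)\operatorname{sech}^2X,
$$

where $F_j$ is a Schwartz function determined by earlier terms.

The equation is invariant under $U(\xi,y)\mapsto\overline{U(-\xi,-y)}$. Inductively, $\operatorname{Re}F_j$ is therefore even and $\operatorname{Im}F_j$ is odd. The kernels of $L_+$ and $L_-$ are spanned by the odd function $A'$ and the even function $A$, respectively. So there is a unique Schwartz solution with the same symmetry, and it is smooth in $k_0$. Borel's lemma gives a smooth function with this Taylor series in $\varepsilon$. ∎

We take $M\ge\varepsilon^{-\ell}$ for a fixed $\ell>1$, so that the ring is much longer than the soliton. Multiply $U$ by a smooth cutoff in $\xi/M$ that equals one near zero and vanishes for $|\xi|\ge M/8$. This changes (6) only by $O(\varepsilon^\infty)$. The TLS on the ring is

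$$
\Phi(x,t)=e^{i(k_0x-\mu t)}U(x-ct,x),\qquad |x-ct|\le M/2 .
$$

The Bloch function at the top of band $n$ has $n$ zeros per period [15]. For $k_0$ near that point, $|\Phi|^2$ thus has $n$ lobes per well.

## IV. Traveling localized dissipations

**Theorem 1.** *Let the carrier be regular, and fix $\ell>1$ and $K\ge1$. There are $C$ and $\varepsilon_0$ with the following property. Suppose*

$$
\varepsilon<\varepsilon_0,\qquad M\ge\varepsilon^{-\ell},\qquad C\varepsilon\le\rho_0\le1,\qquad \delta=\varepsilon^K .
$$

*Then every solution of (1), (2) with $\|u(0)\|_{H^1}\le1$ and $\|u(0)-\Phi(0)\|\le\delta$ satisfies*

$$
\|u(t)-\Phi(t)\|\le C(1+t)^2\delta\qquad\text{for }0\le t\le\delta^{-1/9}. \tag{7}
$$

For comparison, $\|\Phi\|$ is of order $\varepsilon^{1/2}$, while the right side of (7) never exceeds a constant times $\delta^{7/9}$.

### A. The Bogoliubov problem

Write $u=e^{i(k_0x-\mu t)}(U+w)$. Then

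$$
iw_t=\bigl(-(\partial_x+ik_0)^2+V-\mu-i\rho\bigr)w+\beta(2|U|^2w+U^2\bar w)+f, \tag{8}
$$

where $f=\beta(2U|w|^2+\bar Uw^2+|w|^2w)+O(\varepsilon^\infty)$. For now, regard $f$ as a given forcing.

For $z=\lambda+i\eta$ with $|\lambda|\le\pi|c|$, define the Floquet transform

$$
w_+(\xi,y)=\sum_{j\in\mathbb Z}e^{izt_j}w(y+j,t_j),\qquad t_j=(y+j-\xi)/c .
$$

Define $w_-$ in the same way from $\bar w$. These functions satisfy $w_\pm(\xi+M,y)=e^{\mp ik_0M}w_\pm(\xi,y)$. By Parseval's identity,

$$
\int\|w_\pm\|^2d\lambda=2\pi c^2\int e^{-2\eta t}\|w(t)\|^2dt .
$$

The transform turns $i\partial_t$ into $z+cq$. For $\mathbf w=(w_+,w_-)$, Eq. (8) becomes

$$
\bigl((z+i\rho)\sigma_3-D-N\bigr)\mathbf w=\mathbf f, \tag{9}
$$

$$
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
D=\begin{pmatrix}D_+&0\\0&D_-\end{pmatrix},\qquad
N=\beta\begin{pmatrix}2|U|^2&U^2\\ \bar U^2&2|U|^2\end{pmatrix}.
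$$

Both $D$ and $N$ are self-adjoint.

Put $|h|_\infty=\sup_\xi\|h(\xi,\cdot)\|$ and $|h|_1=\int\|h(\xi,\cdot)\|\,d\xi$. Lemma 2 gives

$$
\|N\|\le C\varepsilon^2,\qquad |Nh|_1\le C\varepsilon|h|_\infty,\qquad \|\chi_1(q)N\chi_2(q)\|=O(\varepsilon^\infty). \tag{10}
$$

In the last bound, $\chi_1$ and $\chi_2$ are bounded functions whose supports are a fixed positive distance apart. It holds because the $\xi$-Fourier transform of $N$ is $O(\varepsilon(1+|q|/\varepsilon)^{-j})$ for every $j$.

**Proposition.** *Under the assumptions of Theorem 1, every $L^2$ solution of (9) with $\varepsilon^K\le\eta\le1$ satisfies*

$$
\|\mathbf w\|\le C\eta^{-2}\|\mathbf f\|. \tag{11}
$$

In particular, no Bogoliubov mode grows at a rate in this range.

### B. Proof of the Proposition

If the Proposition is false, there is a sequence of solutions with

$$
\varepsilon\to0,\qquad \varepsilon/\rho_0\to0,\qquad \lambda\to\lambda_*,\qquad \|\mathbf w\|=1,\qquad \|\mathbf f\|=o(\eta^2).
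$$

By the symmetry $(w_+,w_-,z)\mapsto(\bar w_-,\bar w_+,-\bar z)$ we may assume $\alpha\lambda\le0$. Any $O(\varepsilon^\infty)$ term is $o(\eta^2)$.

**Step 1: atom balance.** Let $\Gamma=\langle\rho\mathbf w,\mathbf w\rangle$. Pair (9) with $\sigma_3\mathbf w$ and take the imaginary part:

$$
\eta+\Gamma=\mathcal P+o(\eta),\qquad \mathcal P=\operatorname{Im}\langle N\mathbf w,\sigma_3\mathbf w\rangle . \tag{12}
$$

The term $\mathcal P$ is the rate of pair production. We will show that $\mathcal P\le o(\eta)+o(\Gamma)$, which contradicts (12).

Open the ring inside the absorber. Choose $d>0$ with $r>0$ on $[-d,d]$. Let $\zeta(\xi)$ be a smooth cutoff that equals one for $|\xi|\le M/2-d$ and vanishes for $|\xi|\ge M/2$. On the whole $\xi$-line, $\mathbf v=\zeta\mathbf w$ satisfies

$$
\mathbf v=R(N\mathbf v+\mathbf g+\zeta\mathbf f),\qquad R=(z\sigma_3-D)^{-1},\qquad \mathbf g=-i\rho\sigma_3\mathbf v-[D,\zeta]\mathbf w. \tag{13}
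$$

The commutator is of first order in $\partial_x$ and is supported where $\rho\ge\rho_0/C$. Hence $\mathbf g=\mathbf g_0+\partial_x\mathbf g_1$, with both $\mathbf g_j$ supported in strips of fixed width at $\xi=\pm M/2$, and

$$
|\mathbf g_j|_1^2\le C\|\mathbf g_j\|^2\le C\min(1,\Gamma/\rho_0). \tag{14}
$$

Replacing $\mathbf w$ by $\mathbf v$ does not change $\mathcal P$.

**Step 2: a partition of momentum space.** At $\varepsilon=0$ and $z=\lambda_*$, the two components of $R(q)$ are singular on the discrete sets

$$
\Sigma_\pm=\{q:\ E_m(k_0\pm q)\mp cq-E_0=\pm\lambda_*\text{ for some }m\}.
$$

Call $q\in\Sigma_\pm$ a *threshold* if also $E_m'(k_0\pm q)=c$. Thresholds correspond to waves that travel with the soliton, so the absorber cannot be relied on to remove them.

The quantity $cq$ is bounded below on $\Sigma_+$ and bounded above on $\Sigma_-$. A point of $\Sigma_+\cap\Sigma_-$ gives a solution of (4). By regularity, it can be a threshold only if the pair is trivial. Then $q\in2\pi\mathbb Z$ and $\lambda_*=-cq$, so $q=\lambda_*=0$.

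We can therefore choose smooth functions $0\le s_\pm(q)\le1$, with disjoint supports, such that:

- $s_+=1$ for large negative $cq$, and $s_-=1$ for large positive $cq$;
- near each threshold, one of $s_\pm$ equals one;
- the support of $s_\pm$ avoids $\Sigma_\pm$, with one exception: if $\lambda_*=0$, we take $s_+=1$ near $q=0$.

Let $s_0=1-s_+-s_-$, $s=s_--s_+$ and $S=\operatorname{diag}(s_+,s_-)$. The supports of $s_0$ and $s'$ are compact and contain no threshold.

Near the exceptional point, the band-$n$ eigenvalue of $D_+$ is $\alpha(\varepsilon^2+q^2)+O(q^3)$. Since $\alpha\lambda\le0$, the first component of $R$ obeys

$$
\|R_+(q)\|\le C+\frac{C}{|z|+\varepsilon^2+q^2}. \tag{15}
$$

On the rest of the support of $s_\pm$, the operators $R_\pm$ and $R_\pm\partial_x$ are bounded with all their $q$-derivatives. For large $|q|$ this follows from $D_\pm\mp\lambda\ge H(q\pm k_0)+1$.

Consequently the $j$-th $q$-derivatives of $SR$ and $SR\partial_x$ are $O(\varepsilon^{-2-j})$. Up to powers of $i$, these derivatives are the $j$-fold commutators with $\xi$. Because $N$ and $\mathbf g$ are separated by a distance at least $M/4$, and $\varepsilon M\ge\varepsilon^{1-\ell}$, we obtain

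$$
\|SR\|\,\|N\|\le C,\qquad \langle N\mathbf v,\sigma_3SR\,\mathbf g\rangle=O(\varepsilon^\infty). \tag{16}
$$

**Step 3: waves that reach the absorber.** We claim that if $\chi\in C_c^\infty$ has no threshold in its support, then

$$
|\chi(q)\mathbf v|_\infty^2\le C\,\Gamma/\rho_0+o(\eta^2). \tag{17}
$$

On that support, $R(q)$ is a bounded term plus finitely many terms $\pm\Pi(q)/(z-e(q))$. Here $\Pi$ is a smooth rank-one projection, and $e(q)=\lambda$ has a simple root $q_1$ with $|e'(q_1)|$ bounded below. Near the root, uniformly in $\eta$,

$$
\frac{\Pi(q)}{z-e(q)}=\frac{\Pi(q_1)}{i\eta-e'(q_1)(q-q_1)}+O(1).
$$

The first term is the Fourier transform of a one-sided exponential of height $1/|e'(q_1)|$. Thus $\chi R$ has a uniformly bounded kernel in $\xi$, and so does $\chi R\partial_x$.

Let $\tilde\chi$ be a slightly larger cutoff of the same kind. Use (10), (13), (14) and the bound $|\chi Rh|_\infty\le C\eta^{-1}\|h\|$ for the remainders. This gives

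$$
|\chi\mathbf v|_\infty\le C\varepsilon|\tilde\chi\mathbf v|_\infty+C(\Gamma/\rho_0)^{1/2}+o(\eta).
$$

Iterate more than $K$ times with nested cutoffs, and bound the last term by $C\|\mathbf v\|$. This proves (17).

**Step 4: pair production.** Insert the identity $\sigma_3=2\sigma_3S+\sigma_3s_0+s$ into $\mathcal P$. The last term contributes only a commutator:

$$
\operatorname{Im}\langle N\mathbf v,s\mathbf v\rangle=\frac1{2i}\langle[s,N]\mathbf v,\mathbf v\rangle .
$$

This expresses the fact that atoms are emitted in pairs.

Take $\chi$ as in Step 3, equal to one near the supports of $s_0$ and $s'$. By (10), both $[s,N]-\chi[s,N]\chi$ and $s_0N(1-\chi)$ are $O(\varepsilon^\infty)$. Apply (10) and (17) to $\chi\mathbf v$, $s\chi\mathbf v$ and $s_0\mathbf v$. The terms with $s_0$ and $s$ then total at most $C\varepsilon\Gamma/\rho_0+o(\eta)$.

In the term with $S$, substitute (13) for the second $\mathbf v$. Use (16) and the resolvent identity

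$$
\operatorname{Im}\langle h,\sigma_3SRh\rangle=\eta\|S^{1/2}Rh\|^2 .
$$

The result is

$$
\mathcal P\le2\eta\,\|S^{1/2}RN\mathbf v\|^2+C\frac{\varepsilon}{\rho_0}\,\Gamma+o(\eta). \tag{18}
$$

Since $\varepsilon/\rho_0\to0$, it remains to show that $S^{1/2}RN\mathbf v\to0$ along a subsequence.

**Step 5: frequencies near that of the soliton.** If $\lambda_*\ne0$ or $|z|/\varepsilon^2\to\infty$, the required convergence follows from (10) and (15). Otherwise we may assume $z/(\alpha\varepsilon^2)\to\omega$, with $\operatorname{Re}\omega\le0$.

Rescale unitarily to $X=\varepsilon\xi$ and $P=-i\partial_X$. By (15), $\varepsilon^2S^{1/2}R$ converges in norm to $\alpha^{-1}(\omega-1-P^2)^{-1}$ times the projection of the first component onto $p$. Also, $\varepsilon^{-2}N$ converges in norm to a multiplication operator that decays in $X$. The product of these limits is compact. It therefore suffices to show that every weak limit of the rescaled $\mathbf v$ is zero.

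Testing (13) against functions compactly supported in $X$ shows that such a limit has the form $(B_+(X)p,\ B_-(X)\bar p)$ with $B_\pm\in L^2$.

Next, test against functions with $\xi$-Fourier transform $\varepsilon^{-1/2}\hat\varphi(q/\varepsilon)\,p_n(q\pm k_0,y)$, where $\hat\varphi\in C_c^\infty$, and divide by $\varepsilon^2$. The operator $D_\pm$ acts on these functions as the scalar $\varepsilon^2(\alpha(1+P^2)+o(1))$. The source $\mathbf g$ contributes $O(\varepsilon^\infty)$, and $\|\mathbf f\|=o(\varepsilon^4)$. For $h_\pm=B_+\pm B_-$ we find

$$
L_+h_+=\omega h_-,\qquad L_-h_-=\omega h_+ .
$$

This is the linearization at the cubic NLS soliton, which has no nonzero eigenvalue, isolated or embedded [17]. So the limit vanishes if $\omega\ne0$. If $\omega=0$, then $h_+\in\mathbb CA'$ and $h_-\in\mathbb CA$.

To exclude the latter possibility, consider

$$
Z_1=iU/\varepsilon,\qquad Z_2=\partial_\xi U/\varepsilon^2,\qquad Z_3=\partial_\varepsilon U,\qquad Z_4=i\xi U+\partial_{k_0}U,
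$$

cut off in the same way as $U$. Put $\mathbf Z_j=\varepsilon^{1/2}(Z_j,\bar Z_j)$; these vectors have bounded norm. Differentiating (6) gives, up to $O(\varepsilon^\infty)$,

$$
(D+N)\mathbf Z_1=(D+N)\mathbf Z_2=0,\qquad (D+N)\mathbf Z_3=2i\alpha\varepsilon^2\sigma_3\mathbf Z_1,
$$

$$
(D+N)\mathbf Z_4=-2i\alpha\varepsilon^2\sigma_3\mathbf Z_2+i\varepsilon^3(\partial_{k_0}\alpha)\,\sigma_3\mathbf Z_1 .
$$

Let $m_j=\langle\sigma_3\mathbf w,\mathbf Z_j\rangle$. Pairing (9) with $\mathbf Z_j$ and using $|z|\ge\eta$ gives first $m_1,m_2=o(\eta)$, and then $m_3,m_4=o(1)$.

Now $Z_3\to(A+XA')p$ and $Z_4\to iXAp$. Hence $h_-\perp A+XA'$ and $h_+\perp XA$. Since

$$
\int A(A+XA')=-\int XAA'=\tfrac12\|A\|^2\ne0,
$$

both $h_\pm$ vanish. Equations (12) and (18) now contradict each other. ∎

### C. Proof of Theorem 1

Let $G$ be the solution operator of the linear equation (8), for forcings and solutions that vanish for $t\le0$. Work in the norm $\|e^{-\eta t}w\|_{L^2_{x,t}}$.

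By Gronwall's inequality, $G$ is bounded for $\eta=1$. Whenever it is bounded for some $\eta\in[\varepsilon^K,1]$, the Proposition and Parseval's identity bound its norm by $C\eta^{-2}$. Lowering $\eta$ by $\nu$ amounts to adding a term $i\nu w$ to the equation. A Neumann series therefore shows that $G$ remains bounded for $\nu\le\varepsilon^{2K}/2C$. After finitely many such steps, $\|G\|\le C\eta^{-2}$ for all $\eta\in[\varepsilon^K,1]$.

Take $\eta=1/T$ with $1\le T\le\delta^{-1/9}$. Initial data are included by a cutoff in time on $[0,1]$. Combining the resulting bound with $\frac{d}{dt}\|w\|^2\le C\|w\|^2+\|f\|^2$ gives

$$
W:=\sup_{[0,T]}\|w\|\le C_1T^2\Bigl(\|w(0)\|+T^{1/2}\sup_{[0,T]}\|f\|\Bigr). \tag{19}
$$

By (3), $\|w\|_{L^\infty}^2\le CT\|w\|$. As long as $TW\le1$, the actual forcing in (8) thus satisfies

$$
\|f\|\le CT^{1/2}W^{3/2}+O(\varepsilon^\infty).
$$

If $W\le2C_1T^2\delta$, then $TW\le1$ and

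$$
T^{1/2}\|f\|\le CT^4\delta^{3/2}+O(\varepsilon^\infty)=o(\delta).
$$

So (19) improves the assumed bound on $W$. By continuity that bound holds on all of $[0,T]$, which proves (7). ∎

## V. Traveling lattice solitons without dissipation

The overlap of a resonant pair with the carrier is

$$
I=\int_0^1p^2\,\overline{p_a(k)\,p_b(k')}\,dy .
$$

**Theorem 2.** *Let $\rho=0$, and let the carrier be regular and have a resonant pair with $I\ne0$. Fix $\ell>2$ and $K>9(\ell+1)$. For every sufficiently large $M$ there are an amplitude $\varepsilon=M^{-1/\ell}(1+o(1))$ and a rate*

$$
\Lambda=\Bigl(\frac{4|\alpha I|}{\gamma}+o(1)\Bigr)\frac{\varepsilon}{M} \tag{20}
$$

*with the following property. For $\delta=\varepsilon^K$, some solution with $\|u(0)\|_{H^1}\le1$ and $\|u(0)-\Phi(0)\|\le\delta$ reaches $\|u(t)-\Phi(t)\|\ge\delta^{3/4}$ at a time $t\le\Lambda^{-1}\log(1/\delta)$.*

This time is shorter than $\delta^{-1/9}$, and $\delta^{3/4}\gg\delta^{7/9}$. Thus (7) fails without the loss. With the loss, Theorem 1 gives (7) for the same ring, soliton and initial data.

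*Proof.* **Tuning.** On the ring, the two components have momenta $q_\pm\in\mp k_0+2\pi\mathbb Z/M$. Let $q_*=k-k_0$. For $q_\pm$ near $q_*$, consider the normalized modes

$$
M^{-1/2}e^{iq_+\xi}p_a(k_0+q_+),\qquad M^{-1/2}e^{iq_-\xi}\,\overline{p_b(k_0-q_-)} .
$$

Their eigenvalues for $D_+$ and $D_-$ are

$$
e_+=E_a(k_0+q_+)-cq_+-\mu,\qquad e_-=E_b(k_0-q_-)+cq_--\mu .
$$

By regularity, both have nonzero slope at $q_*$. Put $\varepsilon_1=M^{-1/\ell}$ and choose the allowed $q_-$ nearest to $q_*$. We can then choose an allowed $q_+=q_*+O(\varepsilon_1^2)$ such that

$$
e_++e_-=2\alpha(\varepsilon^2-\varepsilon_1^2)+O(1/M).
$$

For $\varepsilon$ comparable to $\varepsilon_1$, the diagonal elements $\kappa_\pm$ of $N$ on these modes are real, continuous in $\varepsilon$, and $O(\varepsilon/M)$. The off-diagonal element is

$$
\kappa=\beta\,\frac{\varepsilon}{M}\bigl(\|A\|^2I+o(1)\bigr),\qquad \|A\|^2=4|\alpha|/\gamma .
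$$

Since $M\varepsilon_1^2\to\infty$, the intermediate value theorem gives $\varepsilon=\varepsilon_1(1+o(1))$ such that

$$
e_++\kappa_+=-(e_-+\kappa_-)=:z_0 .
$$

**Reduction to two modes.** Let $\Pi$ project onto $|q-q_*|\le d$, where $d<\pi$ is small and fixed. Consider $\Pi(z\sigma_3-D-N)\Pi$ on the range of $\Pi$, for $|z-z_0|\le2|\kappa|$.

On the complement of the two chosen modes, the free resolvent satisfies $\|R(q)\|\le CM/(1+j)$ at $j$ grid steps from $q_\pm$. Hence $\sum_q\|R(q)\|\le CM\log M$. Every block of $N$ between two momenta has norm at most $C\varepsilon/M$.

The Neumann series that eliminates the complement therefore converges, with ratio $O(\varepsilon\log M)$. It leaves the analytic matrix

$$
\begin{pmatrix}z-z_0&-\kappa\\-\bar\kappa&z_0-z\end{pmatrix}+O\Bigl(\frac{\varepsilon^2\log M}{M}\Bigr).
$$

By Rouché's theorem, its determinant has a zero with $\operatorname{Im}z=-\Lambda$, where $\Lambda=|\kappa|(1+o(1))$. This is (20).

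Let $\mathbf Y=(Y_+,Y_-)$ be the corresponding unit null vector of the truncated problem. Because $z$ is not real, $\langle\sigma_3\mathbf Y,\mathbf Y\rangle=0$, so $\|Y_\pm\|^2=1/2$.

The resolvent $R(q)$ is bounded for $d/4\le|q-q_*|\le d$. Iterating $\mathbf Y=R\Pi N\mathbf Y$ on nested subsets of that region, with (10), shows that $\mathbf Y$ is $O(\varepsilon^\infty)$ for $|q-q_*|\ge d/2$. Hence

$$
(z\sigma_3-D-N)\mathbf Y=-(1-\Pi)N\mathbf Y=O(\varepsilon^\infty)\quad\text{in }H^1_\xi L^2_y. \tag{21}
$$

**Growth.** Evaluate $\mathbf Y$ at $(\xi,y)=(x-ct,x)$. This preserves its $L^2$ norm, since its momenta are distinct modulo $2\pi$, and its $H^1$ norm is bounded. The residual in (21) remains $O(\varepsilon^\infty)$ by the trace inequality. Set

$$
m(t)=\langle w,Y_+\rangle-\langle\bar w,Y_-\rangle .
$$

Equations (8) and (21) give

$$
\dot m=-i\bar z\,m+O(\|f\|)+O(\varepsilon^\infty),\qquad \operatorname{Re}(-i\bar z)=\Lambda .
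$$

One of the two choices $w(0)=\delta Y_+$ and $w(0)=i\delta Y_+$ has $|m(0)|\ge\delta/2$.

Suppose that $\|w\|<\delta^{3/4}$ up to $T=\Lambda^{-1}\log(1/\delta)$. The lossless $H^1$ bound then gives $\|f\|\le C\delta^{9/8}=o(\Lambda\delta)$. It follows that $|m(T)|\ge e^{\Lambda T}\delta/4=1/4$. This contradicts $|m(T)|\le2\delta^{3/4}$. ∎

## VI. The soliton with two peaks per well

The two-peak fit in [4] has a carrier proportional to $\sin2\pi x$, with a small added momentum. This identifies it with the top of the second band, that is, $n=2$ and $k_0$ near zero.

In the variable $\vartheta=\pi x+\pi/2$,

$$
H=\pi^2(-\partial_\vartheta^2+2Q\cos2\vartheta)+4V_0,\qquad Q=2V_0/\pi^2 .
$$

Let $a_j,b_j$ be the Mathieu characteristic values [18]. In these units $E_2(0)=b_2$, and $E_1(k)+E_3(-k)$ increases from $a_0+a_2$ to $b_1+b_3$ on $[0,\pi]$. So at $k_0=0$, a resonant pair in bands 1 and 3 exists whenever

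$$
a_0+a_2<2b_2<b_1+b_3. \tag{22}
$$

At $Q=0$ this reads $4<8<10$. Let $(0,Q_*)$ be the largest interval on which it continues to hold.

**Corollary.** *Let $\beta=1$ and $n=2$. For every $Q\in(0,Q_*)$ outside a discrete set, Theorems 1 and 2 both apply to all sufficiently small $k_0\ne0$.*

*Proof.* We have $E_2''(0)<0$, and small nonzero $k_0$ are regular by Lemma 1. The function $E_1(k)+E_3(-k)$ has nonzero derivative on $(0,\pi)$. The resonant pair therefore depends analytically on $Q$ and $k_0$. It suffices to show that $I$ at $k_0=0$ is not identically zero in $Q$.

For small $Q$, up to $O(Q^2)$, the carrier is $\sqrt2\,(\sin2\vartheta-\frac{Q}{12}\sin4\vartheta)$. Its square is

$$
1-\cos4\vartheta-\tfrac Q6(\cos2\vartheta-\cos6\vartheta).
$$

To the same accuracy, the emitted waves are

$$
e^{i\nu\vartheta}\Bigl[1-\frac Q4\Bigl(\frac{e^{2i\vartheta}}{\nu+1}-\frac{e^{-2i\vartheta}}{\nu-1}\Bigr)\Bigr],\qquad \nu=1\pm\sqrt3 .
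$$

Their product is $e^{2i\vartheta}-Qe^{4i\vartheta}$. Averaging over a period gives

$$
|I|=\Bigl|-\frac Q{12}+\frac Q2\Bigr|+O(Q^2)=\frac{5Q}{12}+O(Q^2).\qquad∎
$$

The depth $V_0=10$ used in [4] corresponds to $Q\approx2.03$. The tabulated values at $Q=2$ are [18]

$$
(a_0,b_1,a_1,b_2,a_2,b_3)\approx(-1.514,\,-1.391,\,2.379,\,3.672,\,5.173,\,9.141).
$$

With them, (22) reads $3.66<7.34<7.75$. Each value is 2-Lipschitz in $Q$, so (22) also holds at $V_0=10$. The first band has no interband pair at this depth, since $2b_1<a_0+a_1$.

This agrees with the observation in [4] that the two-peak TLS needs the loss, whereas the one-peak TLS travels with or without it. The comparison is only qualitative. We have not evaluated $I$ at that depth, and the theorems are asymptotic in $\varepsilon$.

## VII. Conclusions

A loss on a few wells, moving opposite a small traveling lattice soliton, stabilizes it for times longer than any power of the inverse amplitude. This holds for every band and lattice depth, with at most finitely many exceptional momenta in each band. A loss rate of order $\varepsilon$ is sufficient. Without the loss, pair emission destroys this stability at suitably tuned amplitudes, with the rate (20). The two-peak soliton is an example of both effects.

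The gain per round trip implied by (20) is of order $\varepsilon$. This suggests that the required loss is of optimal order, but we have not proved it. Theorem 1 concerns perturbations of size $\varepsilon^K$ and does not assert attraction. The formation of solitons from general initial data, stationary solitons and collisions are not treated here.
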